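\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{setup}{Setup}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\vect}{\mathbf{vec}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\barc}{barc}
\DeclareMathOperator{\im}{im}

\title{Generalized Rank of 2-Parameter Persistence Modules\\
via Zigzag Persistence: a Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The generalized rank of a persistence module is the rank of the map from its
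limit to its colimit. Dey, Kim and M\'emoli proved that, over a finite interval
$I$ of $\Z^2$, this number counts the full bars of one zigzag module, read along
the boundary of $I$. We give a short proof straight from the definitions. We
push the inclusion of the full bars up from the minimal points of $I$, and pull
the projection onto them back from the maximal points. The two resulting maps
still compose to the identity, and the theorem follows. No limit or colimit of a
restricted module is formed, and no theorem relating generalized rank to direct
summands is assumed. The same two formulas exhibit a largest constant summand of
the module together with a complement.
\end{abstract}

\section{Introduction}\label{sec:intro}

Much of Topological Data Analysis rests on the fact that a persistence module
over a finite chain, or over a zigzag, is described completely by its
\emph{barcode} \cite{CdS,Gabriel}. Modules over $\Z^2$ have no such description
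\cite{CZ}, and they are studied through partial invariants. One of these is the
\emph{generalized rank invariant} of Kim and M\'emoli \cite{KM}, which records
the rank of the limit-to-colimit map over each interval $I$. Dey, Kim and
M\'emoli \cite[Theorem 3.12]{DKM} showed that, for a module $M$ over a finite
interval $I\subset\Z^2$, this rank is the number of full bars of the zigzag
module $M_{\partial I}$ along a path called the \emph{boundary cap} of $I$
(Figure~\ref{fig:cap}). Their theorem makes the invariant computable by zigzag
persistence algorithms such as that of \cite{MMS}.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=0.58,>=stealth,pt/.style={circle,fill,inner sep=1.4pt}]
\fill[gray!15] (0,3)--(1,3)--(1,1)--(5,1)--(5,0)--(9,0)--(9,2)--(7,2)--(7,5)
  --(5,5)--(5,7)--(0,7)--cycle;
\node[pt,label=left:{$p_0$}] (p0) at (0,3) {};
\node[pt,label=left:{$p_1$}] (p1) at (1,1) {};
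\node[pt,label=left:{$p_2$}] (p2) at (5,0) {};
\node[pt,label=below right:{$u$}] (u0) at (1,3) {};
\node[pt] (u1) at (5,1) {};
\node[pt,label=right:{$q_0$}] (q0) at (5,7) {};
\node[pt,label=right:{$q_1$}] (q1) at (7,5) {};
\node[pt,label=right:{$q_2$}] (q2) at (9,2) {};
\node[pt,label=below:{$w$}] (w0) at (5,5) {};
\node[pt] (w1) at (7,2) {};
\node[pt,label=below:{$z$}] (z) at (3,4) {};
\foreach \s/\t in {p0/u0,p1/u0,p1/u1,p2/u1}
  \draw[->,thick,green!50!black] (\s)--(\t);
\foreach \s/\t in {w0/q0,w0/q1,w1/q1,w1/q2}
  \draw[->,thick,red!80!black] (\s)--(\t);
\draw[->,thick,blue] (p0) to[bend left=25] (q0);
\draw[->,dashed] (u0)--(z);
\draw[->,dashed] (z)--(w0);
\end{tikzpicture}
\caption{\textbf{The proof in a picture.} The boundary cap consists of a lower
zigzag (green), an upper zigzag (red), and one arrow joining them (blue). The
full bars are mapped into $M_z$ from the lower zigzag, and are recovered from
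$M_z$ on the upper zigzag.}
\label{fig:cap}
\end{figure}

The proof in \cite{DKM} compares three limits and three colimits. It shows that
restriction to a \emph{lower fence} preserves the limit of $M$, and that
restriction to an \emph{upper fence} preserves the colimit. It then writes the
limit-to-colimit map of $M_{\partial I}$ as a surjection, followed by a map
isomorphic to that of $M$, followed by an injection. This gives an equality of
two generalized ranks. To reach the barcode, it invokes the result of Chambers
and Letscher \cite[Lemma 3.1]{CL} that generalized rank counts full interval
summands. (See Kinser \cite{Kinser} for tree quivers, and \cite{AGL}, where a
small gap in the proof of that result is closed.)

Clause, Kim and M\'emoli \cite{CKM} carried this argument over to more general
paths. Br\"ustle, Desrochers and Leblanc \cite{BDL} and Dey and Lesnick
\cite{DL} placed it in the theory of initial and final functors, which handles
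other posets and again works by comparing limits and colimits. A different route
was found by Asashiba, Gauthier and Liu \cite{AGL}, who deduce the theorem from
a matrix formula obtained by Auslander--Reiten theory. These later works aim at
greater generality, and the original proof is the most elementary one that we
know of.

One might hope simply to extend the full bars of $M_{\partial I}$ to all of $I$.
This can fail (Example~\ref{ex:no extension}); the same obstacle is central to
the folding algorithm of Dey and Xin \cite{DX}. Our observation is that it is
enough to extend \emph{half} of each of two maps: the lower half of the
inclusion of the full bars, and the upper half of the projection onto them.

\paragraph{Contributions.}
\begin{enumerate}
\item We prove the theorem of Dey, Kim and M\'emoli, for every finite interval
and every field, by writing down two maps and evaluating their composite at one
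point (Theorem~\ref{thm:main}). The only limit and colimit that occur are the
two in the definition of $\rank(M)$. The fence isomorphisms, the factorization
with its surjectivity and injectivity claims, and the appeal to \cite{CL} are
no longer needed.
\item The two maps turn any interval decomposition of $M_{\partial I}$ into an
explicit splitting of $M$ (Corollary~\ref{cor:splitting}).
\end{enumerate}

The theorem is not new, and neither are the tools. The idea of serving the limit
by the lower zigzag and the colimit by the upper one is from \cite{DKM}.
Extending a cone by structure maps is the classical construction of
\cite[\S IX.3]{MacLane}, called section extension in \cite{DKM}. Splitting a
constant summand off by means of the limit-to-colimit map is the idea behind
\cite[Lemma 3.1]{CL}. What we add is to apply the extension directly to the
inclusion and projection of the full bars. None of the results just mentioned
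is assumed below.

\section{Preliminaries}\label{sec:prelim}

This section fixes the standard notions needed to state the theorem: barcodes in
\S\ref{sec:modules}, and generalized rank in \S\ref{sec:rank}.

\subsection{Persistence modules and barcodes}\label{sec:modules}

Let $\F$ be any field and let $\vect$ be the category of finite dimensional
$\F$-vector spaces. For a poset $P$, a \textbf{$P$-module} is a functor
$M:P\to\vect$, with spaces $M_p$ and structure maps $\varphi(p,q):M_p\to M_q$
for $p\le q$. A \textbf{path} in $P$ is a finite sequence of points in which
each two consecutive terms are joined by a relation $\le$ or $\ge$ of $P$. The
poset is \textbf{connected} if it is nonempty and any two points lie on a path.
An \textbf{interval} is a connected subposet $I$ that is convex: $p\le z\le q$
and $p,q\in I$ imply $z\in I$. The \textbf{interval module} $\I_I$ has $\F$ and
identity maps on $I$, and is zero elsewhere.

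A \textbf{zigzag module} is a finite diagram
$N_1\leftrightarrow\cdots\leftrightarrow N_s$ in $\vect$, each arrow pointing
left or right. It is a module over the poset that the arrows define on the
\textbf{positions} $1,\dots,s$. Every zigzag module $N$ is isomorphic to a
direct sum of interval modules \cite{CdS,Gabriel}, and the multiset $\barc(N)$
of these intervals does not depend on the decomposition \cite{Azumaya}. A
\textbf{full bar} is a member of $\barc(N)$ that contains every position.

Reading a $P$-module $M$ along a path $\Gamma$ gives a zigzag module $M_\Gamma$,
with one space for each term and one structure map for each step. A point that
is visited twice gives two different positions.

\subsection{Cones, cocones and generalized rank}\label{sec:rank}

Let $P$ be finite and connected, and let $M$ be a $P$-module. A \textbf{cone} of
$M$ is a family of linear maps $\sigma_p:V\to M_p$, and a \textbf{cocone} is a
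family of linear maps $\tau_p:M_p\to W$, such that
\[
\varphi(p,q)\,\sigma_p=\sigma_q\qquad\text{and}\qquad
\tau_q\,\varphi(p,q)=\tau_p\qquad\text{for all }p\le q.
\]
Then $\tau_p\sigma_p=\tau_q\,\varphi(p,q)\,\sigma_p=\tau_q\sigma_q$ for
$p\le q$. As $P$ is connected, the map $\tau_p\sigma_p:V\to W$ is the same for
all $p$, and we denote it by $\tau\sigma$.

\begin{definition}\label{def:rank}
The \textbf{limit} of $M$ is a cone $\pi_p:\varprojlim M\to M_p$ such that every
cone has the form $\pi a=(\pi_p a)_p$ for a unique linear map $a$. The
\textbf{colimit} is a cocone $\iota_p:M_p\to\varinjlim M$ such that every cocone
has the form $b\iota=(b\iota_p)_p$ for a unique linear map $b$. The
\textbf{generalized rank} \cite{KM}, written $\rank(M)$, is the rank of
$\psi_M:=\iota\pi:\varprojlim M\to\varinjlim M$.
\end{definition}

\begin{remark}[Summands]\label{rem:summand}
A cone from $\F^n$ is the same thing as a morphism $\I_P^n\to M$, and a cocone
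to $\F^n$ is a morphism $M\to\I_P^n$. Hence \emph{$M$ has a summand isomorphic
to $\I_P^n$ if and only if $\tau\sigma=\id_{\F^n}$ for some cone $\sigma$ and
cocone $\tau$}. In one direction, take the inclusion and the projection. In the
other, $M=\im\sigma\oplus\ker\tau$ with $\sigma$ injective. For a zigzag module,
having such a summand means having at least $n$ full bars, as one sees by
decomposing a complement into interval modules.
\end{remark}

\section{Generalized rank via the full bars of the boundary zigzag}
\label{sec:main}

We recall the boundary cap in \S\ref{sec:cap}, prove the theorem in
\S\ref{sec:proof}, and record what else the proof gives in \S\ref{sec:more}.

\subsection{The boundary cap}\label{sec:cap}

Order $\Z^2$ coordinatewise and let $I\subset\Z^2$ be a finite interval. List
its minimal points $p_0,\dots,p_k$ and its maximal points $q_0,\dots,q_\ell$
from left to right. Both lists are antichains, so along each of them the
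$x$-coordinate increases and the $y$-coordinate decreases. Therefore, for each
$z\in I$,
\begin{equation}\label{eq:runs}
\{i: p_i\le z\}\ \text{ and }\ \{j: z\le q_j\}\ \text{ are nonempty sets of
consecutive integers.}
\end{equation}
We write $\vee$ and $\wedge$ for the coordinatewise maximum and minimum.

\begin{definition}[{\cite[Definition 3.7]{DKM}}]
The \textbf{boundary cap} of $I$ is the path
\begin{equation}\label{eq:cap}
\partial I:\quad
\underbrace{p_k<(p_{k-1}\vee p_k)>p_{k-1}<\cdots>p_0}_{\text{lower zigzag}}
\ \le\
\underbrace{q_0>(q_0\wedge q_1)<q_1>\cdots<q_\ell}_{\text{upper zigzag}}.
\end{equation}
\end{definition}

\begin{remark}
The definition presupposes that \eqref{eq:cap} is a path in $I$; for
completeness we check this. If $p_i\vee p_{i+1}\notin I$, then by convexity no
point of $I$ is above both $p_i$ and $p_{i+1}$. By \eqref{eq:runs}, the points
above one of $p_0,\dots,p_i$ and the points above one of $p_{i+1},\dots,p_k$
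then partition $I$ into two nonempty upward closed sets, contrary to
connectedness. Reversing the order gives $q_j\wedge q_{j+1}\in I$. Finally
$p_0\le q_0$, because $p_0$ has the least $x$-coordinate in $I$ and $q_0$ has
the greatest $y$-coordinate.
\end{remark}

\subsection{Generalized rank counts the full bars}\label{sec:proof}

\begin{framed}
\begin{setup}
Throughout \S\ref{sec:proof} and \S\ref{sec:more}, $I$ is a finite interval of
$\Z^2$ and $M$ is an arbitrary $I$-module. We name the positions of
$M_{\partial I}$ by the expressions in \eqref{eq:cap}. A subscript of $\sigma$
or $\tau$ always denotes a position, and two different expressions are different
positions even when they are the same point of $I$.
\end{setup}
\end{framed}

\begin{theorem}[{Dey, Kim and M\'emoli \cite[Theorem 3.12]{DKM}}]\label{thm:main}
The number of full bars of $M_{\partial I}$ equals $\rank(M)$.
\end{theorem}

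\begin{proof}
Let $m$ be the number of full bars and let $r:=\rank(M)$.

($r\le m$) Since $\psi_M$ has rank $r$, there are linear maps $a$ and $b$ with
$b\,\psi_M\,a=\id_{\F^r}$. So the cone $\pi a$ and the cocone $b\iota$ compose
to $\id_{\F^r}$. Read along $\partial I$, they are a cone and a cocone of
$M_{\partial I}$ with the same composite, and Remark~\ref{rem:summand} gives
$r\le m$.

($m\le r$) By Remark~\ref{rem:summand}, $M_{\partial I}$ has a cone $\sigma$ and
a cocone $\tau$ with $\tau\sigma=\id_{\F^m}$. For $z\in I$, choose $i$ and $j$
with $p_i\le z\le q_j$ and put
\begin{equation}\label{eq:ST}
S_z:=\varphi(p_i,z)\,\sigma_{p_i},\qquad\qquad
T_z:=\tau_{q_j}\,\varphi(z,q_j).
\end{equation}
The choices do not matter. Indeed, by \eqref{eq:runs} we need only compare
consecutive indices. If $p_i,p_{i+1}\le z$, then $u:=p_i\vee p_{i+1}\le z$, and
both choices give $S_z=\varphi(u,z)\,\sigma_u$. If $z\le q_j,q_{j+1}$, then
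$z\le w:=q_j\wedge q_{j+1}$, and both choices give $T_z=\tau_w\,\varphi(z,w)$.

For $z\le z'$ in $I$ we may therefore use the same $p_i\le z$ and the same
$q_j\ge z'$ at both points, which shows that $S$ is a cone and $T$ is a cocone
of $M$. Evaluating their composite at $z=q_0$, with $i=j=0$, we get
\begin{equation}\label{eq:TS}
TS=\tau_{q_0}\,\varphi(p_0,q_0)\,\sigma_{p_0}=\tau_{q_0}\sigma_{q_0}=\id_{\F^m},
\end{equation}
because $p_0\le q_0$ is a step of $\partial I$. By Definition~\ref{def:rank},
$S=\pi a'$ and $T=b'\iota$ for some linear maps $a'$ and $b'$. Thus
$b'\,\psi_M\,a'=\id_{\F^m}$, and $m\le r$.
\end{proof}

The proof does not assert that $S$ agrees with $\sigma$ on the upper zigzag, and
in general it does not.

\begin{example}\label{ex:no extension}
Let $I$ consist of $p_0=(0,0)$, $q_0=(0,1)$ and $q_1=(1,0)$. The cap
$p_0\le q_0>(q_0\wedge q_1)<q_1$ visits the origin twice. Let $M$ be the module
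for which $M_{\partial I}$ is
\[
\F^2\xrightarrow{\ (1\ \,0)\ }\F\xleftarrow{\ (1\ \,0)\ }\F^2
\xrightarrow{\ \id\ }\F^2 .
\]
We may take $\sigma(1)=(e_1,\,1,\,e_1+e_2,\,e_1+e_2)$, with $\tau$ the first
coordinate at every position. This full bar spans two different lines at the
origin, so it does not come from a submodule of $M$. Formula \eqref{eq:ST} keeps
only its first entry, and $S(1)$ read along the cap is $(e_1,1,e_1,e_1)$.
\end{example}

\subsection{Explicit summands and other paths}\label{sec:more}

\begin{corollary}\label{cor:splitting}
Take any interval decomposition of $M_{\partial I}$. Let $\sigma$ and $\tau$ be
the inclusion of, and the projection onto, its $m$ full bars, and define $S$ and
$T$ by \eqref{eq:ST}. Then $M=\im S\oplus\ker T$, where $\im S\cong\I_I^m$ and
$\ker T$ has no summand isomorphic to $\I_I$.
\end{corollary}

\begin{proof}
The splitting follows from \eqref{eq:TS} and Remark~\ref{rem:summand}. A summand
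$\I_I$ of $\ker T$ would give a cone and a cocone of $M$ with composite
$\id_{\F^{m+1}}$. This composite would factor through $\psi_M$, which has rank
$m$.
\end{proof}

In particular, for intervals of $\Z^2$ the result of Chambers and Letscher comes
out of the proof.

\begin{remark}\label{rem:paths}
Let $\Gamma$ be any path in $I$ that contains the lower zigzag and the upper
zigzag as blocks of consecutive terms. Each may be traversed in either
direction, and each step may be subdivided into a monotone chain. Then
$M_\Gamma$ also has exactly $\rank(M)$ full bars (compare \cite{CKM}). To see
this, repeat the proof, taking the positions in \eqref{eq:ST} from these two
blocks. Only \eqref{eq:TS} needs a new reason. Read along $\Gamma$, the family
$T$ is a cocone of $M_\Gamma$, so $T\sigma$ can be evaluated at any position. At
$p_0$ in the lower block $\sigma$ agrees with $S$, and at $q_0$ in the upper
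block $T$ agrees with $\tau$. Hence $TS=T\sigma=\tau\sigma=\id_{\F^m}$. This
covers the alternative cap of \cite[Remark 3.13]{DKM} and the subdivided caps on
which the algorithms of \cite{DKM} are run.
\end{remark}

\section{Discussion}\label{sec:discussion}

Once the cap is defined, the plane enters the proof only through
\eqref{eq:runs} and the existence of $\vee$ and $\wedge$. Property
\eqref{eq:runs} is what is lost with three parameters. The interval
$H=\{0,1\}^3\setminus\{(0,0,0),(1,1,1)\}$ of $\Z^3$ is a hexagon, and no
ordering of its three minimal points satisfies \eqref{eq:runs}. The usual
monodromy example shows that no path can replace the cap there. Put $\F^2$ at
each point of $H$, the identity on five edges, and
$A=\left(\begin{smallmatrix}0&-1\\1&1\end{smallmatrix}\right)$ on the sixth. All
structure maps are invertible, so every path has two full bars. But the limit is
$\ker(A-\id)=0$, so the generalized rank is $0$.

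This suggests two questions. (i) Which finite connected posets have a single
path whose full bars count the generalized rank of every module? (ii) How
quickly can the splitting of Corollary~\ref{cor:splitting} be computed from a
bifiltration?

\end{document}
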